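# Saito's principal cone theorem by random signs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saito proved that, among the cones cut out by the edges of a tree, the two principal cones contain strictly the most chambers. Equivalently, the two bipartite orientations have strictly the most linear extensions. We prove this for every connected bipartite graph from one observation: when two numbers have different absolute values, their order is decided by the sign of the one with larger absolute value. The proof uses no induction, recurrence or auxiliary result. We also give short proofs of Saito's block decomposition and hook length sum.

## 1. The theorem and earlier proofs

Let $G$ be a finite simple graph with vertex set $V$, and let $n=|V|$. A *linear extension* of an orientation $o$ of $G$ is a linear order on $V$ in which $u<v$ for every directed edge $u\to v$. Let $e(o)$ be the number of linear extensions. It is zero if $o$ has a directed cycle.

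If $G$ is bipartite with parts $A$ and $B$, let $b$ be the orientation that directs every edge from $A$ to $B$, and let $\bar b$ be its reverse.

**Theorem 1.** *Let $G$ be connected and bipartite. Then $e(o)<e(b)=e(\bar b)$ for every orientation $o\notin\{b,\bar b\}$.*

For a tree $\Gamma$, this is Saito's main theorem [12, Theorem 3.2]. His $\Gamma$-cones are the sets
$$E_o=\{x\in\mathbb R^V/\mathbb R(1,\dots,1):\ x_u<x_v\text{ whenever }u\to v\text{ in }o\},$$
and his chambers are the regions on which the coordinates have a fixed strict order. Thus $E_o$ contains $e(o)$ chambers. The principal cones are $E_b$ and $E_{\bar b}$.

### Earlier work

For paths, the theorem goes back to Niven [10] and de Bruijn [1]. Saito conjectured the general bipartite case, but Stachowiak [13] had already proved it in 1988. Stachowiak [14] and Iriarte [8] also treat comparability graphs, which we do not consider. The proofs I know of that cover all trees are as follows.

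| Source | Ingredients |
|---|---|
| Stachowiak [13, 14] | Recurrences for deleting a vertex. In [14], an induction gives $e(P)\ge\sum_{x\in S}e(P-x)$ for antichains $S$, an inequality also due to Edelman, Hibi and Stanley [6]. |
| Saito [12] | A shuffle formula at a cut vertex, a monotonicity lemma, a factorization, and an inequality between binomial coefficients. |
| Iriarte [8, §2.1] | An algorithm that repeatedly swaps labels, with proofs of termination, injectivity and non-surjectivity. |
| Iriarte [8, §3.1] | An inclusion of chain polytopes, together with Stanley's theorem [15] that the chain polytope of $P$ has volume $e(P)/n!$. |
| Iriarte [8, §3.2] | Network flows, the antichain inequality, and induction. |

My description of [13, 14] follows the accounts in [8] and [5, §3.3]. I have not seen the originals.

### What is new

The contribution is the proof in §2, which I have not found in the literature. It splits a finite sample space into classes. Within each class, all orientations that occur are equally likely, and $b$ always occurs.

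There is therefore no recurrence to establish, no passage to smaller graphs, no map whose injectivity must be checked, and no volume theorem. The only inequality needed is $0<2^{-k}$, and it gives strictness at the same time. This is the sense in which the proof is simpler than those above.

Section 3 records two stronger statements given by the same argument. Section 4 proves Saito's other two main results, so that all three are covered. Neither section is needed for Theorem 1.

## 2. Proof of Theorem 1

Choose a uniformly random bijection $\pi:V\to\{1,\dots,n\}$, and put $x_v=\pm\pi(v)$ with independent fair signs. Direct every edge towards its end with larger $x$. The $x_v$ are distinct, and by symmetry all $n!$ orders of them are equally likely. So we obtain a given orientation $o$ with probability $e(o)/n!$.

Now fix $\pi$, and call the end of an edge with larger $\pi$ its *owner*. **An edge points towards its owner if the owner's sign is $+$, and away from it if that sign is $-$.** Asking for $o$ therefore means prescribing, for each edge, the sign of its owner. If $k$ vertices are owners, the probability of $o$ is $2^{-k}$ when these prescriptions are consistent, and $0$ otherwise. The number $k$ does not depend on $o$.

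For $b$ the prescriptions are always consistent: $-$ on $A$ and $+$ on $B$. If $o$ contains a directed path $u\to v\to w$, they conflict whenever $\pi(v)=n$. Averaging over $\pi$ gives $e(o)<e(b)$ for every such $o$.

If $o$ contains no such path, every vertex is a source or a sink, so $o\in\{b,\bar b\}$ by connectedness. Finally, reversing linear orders gives $e(\bar b)=e(b)$. ∎

## 3. What else the argument gives

In this section $G$ is bipartite. Let $D(o)$ be the set of two-edge paths $uvw$ of $G$, with $uvw$ and $wvu$ identified, that $o$ makes into a directed path in either direction.

The prescriptions in §2 conflict exactly when some $uvw\in D(o)$ has $\pi(v)>\max(\pi(u),\pi(w))$. Call $\pi$ *admissible for $o$* if there is no such path. Let $m(\pi)=n-k$ be the number of vertices with no neighbour of smaller label. Then §2 proves the identity
$$2^n e(o)=\sum_{\pi\text{ admissible for }o}2^{m(\pi)}.\tag{1}$$

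For example, take the path on three vertices. The two labellings with $3$ in the middle have weight $4$, and the other four have weight $2$. All six are admissible for $b$, so $8e(b)=16$. Only the last four are admissible for a directed path $o$, so $8e(o)=8$.

**Corollary 2.** *If $D(o')\subseteq D(o)$, then $e(o)\le e(o')$. If $G$ is a tree and the inclusion is strict, so is the inequality.*

*Proof.* Every labelling admissible for $o$ is admissible for $o'$, so (1) gives the inequality.

Now let $G$ be a tree and let $uvw\in D(o)\setminus D(o')$. Give $u,w,v$ the labels $1,2,3$. Label the other vertices in order of nondecreasing distance from $\{u,v,w\}$. Then $v$ owns exactly $uv$ and $vw$, and every other vertex owns at most one edge. This labelling is admissible for $o'$ but not for $o$. ∎

This includes Saito's local improvement step [12, Assertion 3.3]. That step reverses all incoming branches at a vertex that is neither a source nor a sink. It removes from $D(o)$ exactly the paths centred at that vertex, and adds none.

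**Corollary 3.** *Let $(X_v)_{v\in V}$ be a real random vector whose law is unchanged when any one coordinate is negated. Assume that $|X_u|\ne|X_v|$ almost surely for each edge $uv$. Direct each edge towards its end with larger $X$. Then no orientation is more likely than $b$.*

*Proof.* The vector $X$ has the same law as $(\pm|X_v|)_{v\in V}$ with fresh independent fair signs. Condition on the absolute values and argue as in §2. ∎

Here the coordinates need not be independent or identically distributed, so the probabilities need not be proportional to numbers of linear extensions.

**Related ideas.** Ordering signed labels by absolute value is a device of Stembridge's enriched $P$-partitions [16]. For a path, (1) follows from his expansion of the peak functions.

There is also a link with the recursive proofs, which are the closest relatives of ours. Revealing only the vertex labelled $n$ and its sign gives the average of the recurrences for deleting a first vertex and deleting a last vertex. Thus (1) can also be reached by induction. Celano, Sieger and Spiro [4] use such an average for Eulerian polynomials of digraphs. Revealing all the absolute values at once is what removes both the recurrence and the induction.

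## 4. The block decomposition and the hook length sum

Let $G$ be connected and bipartite, with parts $A,B$ and $n\ge2$. In Saito's setting $G$ is a tree, $A=\Pi_1$ and $B=\Pi_2$.

We compare partial orders by inclusion of their relations. Thus $T\subseteq c$ means that $c$ extends $T$, and "minimal" refers to this inclusion. A *tree order* is a partial order with a least element in which the elements below any given element form a chain. Equivalently, its Hasse diagram is a rooted tree.

For a linear order $d$ on $A$ and a vertex $v\in A$, let $G_{d,v}$ be the vertex set of the component of $v$ in
$$G-\{a\in A:a<_dv\}.$$
Call $d$ and $d'$ *equivalent* if $G_{d,v}=G_{d',v}$ for all $v\in A$. Define a relation $\tilde d$ on $A$ by declaring $v\le w$ when $w\in G_{d,v}$. Let $\hat d$ be the reflexive transitive closure of $\tilde d\cup b$ on $V$.

**Theorem 4** (for trees, Saito [12, Theorems 4.1 and 5.1])**.**

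1. *The relations $\tilde d$ are exactly the minimal ones among the tree orders on $A$ in which the neighbours of each $\beta\in B$ form a chain.*
2. *The relations $\hat d$ are exactly the minimal ones among the tree orders on $V$ that contain $b$ and have $B$ as an antichain. The class of $d$, the order $\tilde d$ and the order $\hat d$ determine one another.*
3. *The sets of linear extensions of the distinct orders $\hat d$ partition the set of linear extensions of $b$.*
4. *Summing over equivalence classes,*
$$e(b)=\sum_{[d]}\frac{n!}{\prod_{v\in A}|G_{d,v}|}.$$

The cone of a tree order is simplicial, since the edges of its Hasse diagram give $n-1$ independent defining inequalities. So part 3 decomposes the closed principal cone into simplicial cones with disjoint interiors. This is Saito's block decomposition.

We use elimination trees. These are standard, and they index the vertices of graph associahedra [2, 11]. See also [3], and see [7] for the associated triangulations of cones of orientations. I claim no novelty for the next lemma, but prove it in full.

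Let $H$ be a connected graph. Call a tree order on its vertices *normal* if adjacent vertices are comparable. For a linear order $c$ on its vertices, let $C_c(v)$ be the vertex set of the component of $v$ in the subgraph induced on $\{w:w\ge_cv\}$. Define $T_c$ by declaring $v\le w$ when $w\in C_c(v)$.

**Lemma 5.** *$T_c$ is the least normal tree order contained in $c$. Hence the minimal normal tree orders are exactly the $T_c$, and each linear order extends exactly one of them.*

*Proof.* Clearly $T_c$ is reflexive and contained in $c$. If $u\le_cv$ and $C_c(u)$ meets $C_c(v)$, then $C_c(v)\subseteq C_c(u)$. This shows that $T_c$ is transitive, and that two elements below a common element are comparable. The first vertex of $c$ is least, and the earlier end of each edge lies below the later end. So $T_c$ is a normal tree order.

Let $T\subseteq c$ be any normal tree order, and fix $v$. Suppose that $x\ge_Tv$, and that $y\ge_cv$ is adjacent to $x$. Either $y\ge_Tx$, or both $y$ and $v$ lie below $x$ in $T$. In both cases $y$ is comparable with $v$ in $T$, and $T\subseteq c$ forces $y\ge_Tv$. Applying this along paths from $v$ inside $C_c(v)$ gives $T_c\subseteq T$.

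It follows that $T_c$ is minimal, and that a minimal normal tree order $T$ equals $T_c$ for every linear extension $c$ of $T$. ∎

*Proof of Theorem 4.* Let $H$ be the graph on $A$ in which two vertices are adjacent when they have a common neighbour in $G$. It is connected. A tree order is normal for $H$ exactly when the neighbours of each $\beta\in B$ form a chain. In $H$ we have $C_d(v)=G_{d,v}\cap A$, so $T_d=\tilde d$. Lemma 5 now gives part 1.

Next apply the lemma to $G$. Let $c$ be a linear extension of $b$, and put $d=c|_A$. Every $d$ arises in this way, by placing $B$ last. Each vertex of $B$ comes after all its neighbours, so
$$C_c(\beta)=\{\beta\}\quad(\beta\in B),\qquad C_c(v)=G_{d,v}\quad(v\in A).\tag{2}$$
For the second equality, note that if all the $A$-vertices on a path from $v$ are $\ge_cv$, then so are all its $B$-vertices.

The set $G_{d,v}$ consists of the vertices $a\ge_{\tilde d}v$ and their neighbours. Hence (2) says that $T_c=\hat d$. The class of $d$ determines $\tilde d$, which determines $\hat d$, which by (2) determines the class of $d$.

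The tree order $\hat d=T_c$ contains $b$ and has $B$ as an antichain. It is minimal with these properties, because every tree order containing $b$ is normal. Conversely, let $T$ be minimal with these properties, and let $c$ be a linear extension of $T$. Then $c$ extends $b$, and $\hat d=T_c\subseteq T$ for $d=c|_A$. So $T=\hat d$, which proves part 2.

Every linear extension of $\hat d$ extends $b$. Every linear extension $c$ of $b$ extends $T_c=\widehat{c|_A}$ and no other minimal normal tree order. This proves part 3.

Finally, a tree order $T$ on $n$ elements has $n!/\prod_v|\{w:w\ge_Tv\}|$ linear extensions (Knuth [9]). Indeed, the root comes first in a uniformly random linear order with probability $1/n$. Given this, the orders induced on the subtrees above the root are independent and uniform, so the formula follows by induction. Apply it to each $\hat d$ using (2), and sum using part 3. This gives part 4. ∎
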